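\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{A Short Proof Of The Painlev\'e Classification Of Second-Degree Polynomial Differential Equations Of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sobolevsky showed that a quadratic ordinary differential equation of any order whose movable singularities are poles belongs to one of seven classes. Five have order at most four, the sixth reduces to a third-order equation of Chazy, and the seventh is linearizable. We give a shorter proof, which also dispenses with the earlier theorems on movable singularities used in the original one. The right-hand side is quadratic, so the coefficients of the variational equation are linear in the solution. Factorizing that equation then shows that poles exist, and determines the order and the resonances of a generic pole. The list follows from the product of the resonances.
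\end{abstract}

\section*{Introduction}

Polynomial equations with the Painlev\'e property were classified in order two by Painlev\'e and Gambier (see \cite{Ince}, Chapter XIV), in order three by Chazy and Cosgrove \cite{Chazy,Cos3}, and in order four by Cosgrove \cite{CosP2,CosP1}. Sobolevsky \cite{S14} bounded the degree instead of the order, and classified the equations
\begin{equation}\label{main}
w^{(n)}=\sum_{k,j=0}^{n-1}a_{kj}(z)w^{(k)}w^{(j)}+\sum_{j=0}^{n-1}b_j(z)w^{(j)}+c(z),\qquad n\ge2 .
\end{equation}
Here the coefficients are analytic in a domain $U$, and $a_{kj}=a_{jk}$ do not all vanish identically.

\begin{definition}
Equation \eqref{main} has the strong Painlev\'e property if every movable singularity is a pole. That is, each local solution continues meromorphically along any path along which the coefficients continue analytically.
\end{definition}

The proof in \cite{S14}, the only one known to us, starts from three theorems of \cite{S04,S06}: movable singularities exist, the Bureau number is $1$ or $2$, and the leading terms contain $w^{(n-1)}$ or $w^{(n-2)}$. It continues with a parameter count for Laurent series, a case study of the resonance equation, and two small-parameter expansions.

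We prove the classification (Theorem \ref{class}) and the reductions of the two remaining classes (Lemma \ref{five} and Theorem \ref{lin}) without those three theorems and without small parameters. A single identity, \eqref{frob} below, gives both the existence of poles and their order. The resonance condition is formulated in \cite{S14} for any degree; we treat only degree two, which is all the classification uses. Like \cite{S14}, we quote the known criteria for equations of order at most four, and do so only in the last section.

Several ingredients are borrowed. Reading resonances as exponents of the variational equation is standard \cite{CFP,MC}. Lemma \ref{exist} combines Borel's growth lemma \cite{Hayman} with the idea, going back to Frei \cite{Frei}, of bounding the coefficients of a linear equation by logarithmic derivatives of its solutions; compare \cite{And}. Lemma \ref{family} follows the classical proof of Levi's extension theorem \cite{Levi}. The product formula \eqref{prod} and a sum-of-squares inequality are used for equations of higher degree in \cite{S15}, where they are traced to earlier work. From \cite{S14} we keep the sign test at $r=2$, the partitions of $3$, the passage from $w$ to $w'$, and the two substitutions of Section \ref{suff}.

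\section{First necessary condition}

In Sections \ref{sec1}--\ref{sec6} we assume that \eqref{main} has the strong Painlev\'e property.\label{sec1} After an affine change of $z$, the domain $U$ contains the disc $D=\{|z|<2\}$, and each $a_{kj}$ is either identically zero or has no zeros in $D$.

For $\lambda\in\mathbb C^n$ let $w(z,\lambda)$ be the solution with $w^{(i-1)}(0)=\lambda_i$, $1\le i\le n$. It is meromorphic in $z\in D$. By analytic dependence on initial data, it is holomorphic in $(z,\lambda)$ away from the poles. The functions $v_i=\partial w/\partial\lambda_i$ form a fundamental system of the variational equation
\begin{equation}\label{var}
v^{(n)}=\sum_{k=0}^{n-1}g_kv^{(k)},\qquad g_k=b_k+2\sum_j a_{kj}w^{(j)} .
\end{equation}
Let $W_i$ be the Wronskian of $v_1,\dots,v_i$, with $W_0=1$. Then $W_i=1$ at $z=0$. With $\partial=d/dz$, the Frobenius factorization (\cite{Ince}, Chapter V) reads
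\begin{equation}\label{frob}
\partial^n-\sum_k g_k\partial^k=(\partial-\ell_n)\cdots(\partial-\ell_1),\qquad
\ell_i=\frac{W_i'}{W_i}-\frac{W_{i-1}'}{W_{i-1}} .
\end{equation}
So $g_k$ is a universal polynomial in the $\ell_i^{(j)}$. It is homogeneous of weight $n-k$ when $\ell_i^{(j)}$ is given weight $j+1$.

\begin{lemma}\label{exist}
Some solution has a pole in $D$.
\end{lemma}

\begin{proof}
Otherwise $w$ is holomorphic on $D\times\mathbb C^n$. We show that the $g_k$ then grow only like a power of $\log|\lambda|$, where $|\lambda|=\max|\lambda_i|$. Let $T$ be large, and let $C$ denote constants independent of $T$. For $\frac12\le\rho\le1$ put
\[
M(\rho)=\max\{|w(z,\lambda)|:\ |z|\le\rho,\ |\lambda|\le\rho T\}\ \ge\ T/2 .
\]
There is a $\rho$ such that $M=M(\rho)$ and $\delta=1/\log M$ satisfy
\[
\rho+4\delta\le1,\qquad M(\rho+4\delta)\le M^2 .
\]
To find it, start at $\rho=\frac12$ and replace $\rho$ by $\rho+4\delta$ while the second inequality fails. Each step at least halves $\delta$, so $\rho+4\delta\le\frac12+8/\log(T/2)<1$ throughout. The process stops because $M(1)$ is finite.

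Fix $|\lambda|\le\rho T$, put $\sigma=\rho+2\delta$, and let $W$ be any of the $W_i$. Cauchy's estimates give $|W|\le M^C$ for $|z|\le\rho+3\delta$. Since $W(0)=1$, Jensen's formula shows that $W$ has at most $C\delta^{-2}$ zeros $a$ in $|z|<\sigma$, and that the mean of $\bigl|\log|W|\bigr|$ over $|z|=\sigma$ is at most $C\delta^{-1}$. Hence some circle about $0$, of radius between $\rho$ and $\rho+\delta$, stays at distance $\ge\delta^3/C$ from these zeros for all the $W_i$. On that circle the Poisson--Jensen formula
\[
\frac{W'(z)}{W(z)}=\frac1{\pi}\int_0^{2\pi}\frac{\sigma e^{i\theta}\log|W(\sigma e^{i\theta})|}{(\sigma e^{i\theta}-z)^2}\,d\theta
+\sum_a\Bigl(\frac1{z-a}+\frac{\bar a}{\sigma^2-\bar az}\Bigr)
\]
bounds $W'/W$ and its first $n-1$ derivatives by $\delta^{-C}$. By \eqref{frob} and the maximum principle,
\begin{equation}\label{small}
|g_k(z,\lambda)|\le(\log M)^C\qquad(|z|\le\rho,\ |\lambda|\le\rho T).
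\end{equation}

Choose $k$ with some $a_{kj}\not\equiv0$. The formula for $g_k$ in \eqref{var} is a linear equation for $w$, possibly of order zero, whose leading coefficient has no zeros in $D$. Gronwall's inequality therefore gives $M\le C\bigl(T+(\log M)^C\bigr)$, so $M\le CT$. Now \eqref{small} gives $|g_k(0,\lambda)|\le(\log T)^C$ for $|\lambda|\le T/2$ and all large $T$. This is impossible, because $g_k(0,\lambda)$ is a nonconstant affine function of $\lambda$.
\end{proof}

\section{The resonance condition}

\begin{lemma}\label{family}
There are an integer $p\ge1$, a nonempty connected open set $V\subset\mathbb C^n$ and a holomorphic map $\zeta:V\to D$ such that
\begin{equation}\label{laurent}
w(z,\lambda)=\sum_{j\ge0}q_j(\lambda)\,t^{j-p},\qquad t=z-\zeta(\lambda),\quad q_0(\lambda)\ne0,
\end{equation}
where $t^pw$ is holomorphic in $(z,\lambda)$ near $t=0$.
\end{lemma}

\begin{proof}
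Surround the pole given by Lemma \ref{exist} by a small circle $\Gamma$. For $\lambda$ in a small ball $V$ about the corresponding initial data, $w$ has no poles on $\Gamma$. Consider the infinite columns
\[
\mu_j(\lambda)=\Bigl(\oint_\Gamma z^{i+j}w(z,\lambda)\,dz\Bigr)_{i\ge0},
\]
whose entries are holomorphic on $V$. A polynomial $\sum\pi_jz^j$ cancels the poles of $w$ inside $\Gamma$ exactly when $\sum\pi_j\mu_j=0$. So $w$ has at most $N$ poles there, counted with multiplicity, exactly when all maximal minors of $(\mu_0,\dots,\mu_N)$ vanish.

Every $\lambda$ satisfies this closed condition for some $N$. By Baire's theorem and the identity theorem, one $N$ serves for all of $V$. Take the least such $N$; then $N\ge1$. Shrink $V$ so that some maximal minor of $(\mu_0,\dots,\mu_{N-1})$ has no zeros. By Cramer's rule, the monic polynomial $P(z,\lambda)$ whose roots are the $N$ poles depends holomorphically on $\lambda$. By Cauchy's formula, $Pw$ is holomorphic in $(z,\lambda)$ inside $\Gamma$. Shrink $V$ again so that the roots of $P$ are holomorphic and have constant multiplicities, and let $\zeta$ be one of them.
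\end{proof}

Put $m=\max\{k+j:a_{kj}\not\equiv0\}$; the \emph{Bureau number} is $n-m$. For $\lambda\in V$ put
\[
y=q_0t^{-p},\qquad Q(f,v)=\sum_{k+j=m}a_{kj}(\zeta)f^{(j)}v^{(k)},\qquad Lv=v^{(n)}-2Q(y,v).
\]
We write $[s]_k=s(s-1)\cdots(s-k+1)$, with $[s]_0=1$.

\begin{theorem}\label{res}
\textup{(a)} $p=n-m$ and $y^{(n)}=Q(y,y)$. Consequently $Lt^{r-p}=R(r)\,t^{r-p-n}$, where $R$ is a monic polynomial of degree $n$.

\textup{(b)} The roots of $R$, called resonances, are $r_0=-1$ and integers $0<r_1<\dots<r_{n-1}$. They do not depend on $\lambda\in V$.

\textup{(c)} The functions $\zeta,q_{r_1},\dots,q_{r_{n-1}}$ are local coordinates on $V$.
\end{theorem}

\begin{proof}
Every solution of \eqref{var} is the derivative of \eqref{laurent} in a unique direction $\xi\in\mathbb C^n$:
\begin{equation}\label{v}
v=-d\zeta(\xi)\,w'+\sum_{j\ge0}dq_j(\xi)\,t^{j-p}.
\end{equation}
It is therefore meromorphic at $t=0$, of order at least $-p-1$. Hence $\ell_i=O(t^{-1})$, and \eqref{frob} gives $g_k=O(t^{k-n})$.

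(a) Take $a_{kj}\not\equiv0$ with $k+j=m$. The highest derivative in $g_k$ is $w^{(j)}$, so $g_k$ has a pole of order exactly $p+j$. Thus $p+j\le n-k$, that is, $p\le n-m$. On the other hand, $w^{(n)}$ has a pole of order $p+n$, which only the quadratic terms of \eqref{main} can match. Thus $p+n\le2p+m$. So $p=n-m$, and the most singular terms of \eqref{main} give $y^{(n)}=Q(y,y)$.

(b) If a solution of \eqref{var} has order $r-p$, the lowest terms of \eqref{var} give $R(r)=0$. An $n$-dimensional space of meromorphic germs has a basis with $n$ different orders. So $R$ has $n$ different integer roots, all at least $-1$. They are constant on $V$ by continuity. Finally, (a) implies $Ly'=0$ and $Ly=-y^{(n)}$, which say that
\begin{equation}\label{R0}
R(-1)=0,\qquad R(0)=-[-p]_n\ne0 .
\end{equation}

(c) If the differentials of these $n$ functions vanish on $\xi$, then \eqref{v} has no term of any order $r_i-p$. Hence $v=0$ and $\xi=0$.
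\end{proof}

\section{The resonance equation}

This section and the next two are algebraic. They use only the following data: a symmetric form $Q$ with $m=n-p$ derivatives in each term, and a nonzero solution $y=q_0t^{-p}$ of $y^{(n)}=Q(y,y)$ whose resonances are as in Theorem \ref{res}(b).

Put $\gamma_k=2q_0a_{k,m-k}(\zeta)$. By symmetry $\gamma_0=\gamma_m$; call this number $h$. Then
\begin{equation}\label{R}
R(r)=[r-p]_n-\sum_{k=0}^m\gamma_k\,[-p]_{m-k}\,[r-p]_k,\qquad R(p)=-h\,[-p]_m .
\end{equation}
Comparing \eqref{R0} with $R(r)=(r+1)\prod_{i\ge1}(r-r_i)$ at $r=0$ gives
\begin{equation}\label{prod}
r_1r_2\cdots r_{n-1}=p(p+1)\cdots(p+n-1).
\end{equation}

The polynomials $[r-p]_k$ are linearly independent. Hence, for given $n$ and $p$, \emph{the resonances determine $Q$ up to a constant factor}, and we can recognize $Q$ by comparison with a model. For the model $y^{(n)}=(y^2)^{(n-p)}$ we have $y=[-p]_p\,t^{-p}$ and $Lv=(v^{(p)}-2yv)^{(n-p)}$. So
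\begin{equation}\label{model}
R(r)=\begin{cases}(r+1)\,[r-2]_{n-1},&p=1,\\ (r+1)(r-6)\,[r-4]_{n-2},&p=2.\end{cases}
\end{equation}

\section{Solving the resonance equation for Bureau number at least $2$}

\begin{lemma}\label{two}
If $p\ge2$, then $p=2$, $n\le4$, and $Q(w,w)$ is proportional to $(w^2)^{(n-2)}$.
\end{lemma}

\begin{proof}
By \eqref{R}, $R(r)-[r-p]_n=-hr^{n-p}+\text{lower terms}$. In particular, the resonances have the same sum as $p,p+1,\dots,p+n-1$. In terms of elementary symmetric functions, $\sum_{i<j}(r_j-r_i)^2=(n-1)e_1^2-2ne_2$. Therefore
\[
\sum_{0\le i<j<n}\bigl((r_j-r_i)^2-(j-i)^2\bigr)=\begin{cases}2nh,&p=2,\\0,&p\ge3.\end{cases}
\]
The left side is positive, since $r_j-r_i\ge j-i$ and $r_1-r_0\ge2$. So $p=2$ and $h>0$.

The formula for $R(2)$ in \eqref{R} now reads $3\prod_{i\ge1}(r_i-2)=h\,(n-1)!>0$. This excludes the resonances $1$ and $2$. Thus $r_i=i+2+\delta_i$ for $i\ge1$, with integers $0\le\delta_1\le\dots\le\delta_{n-1}$. The sum of the resonances and \eqref{prod} give
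\[
\sum_{i=1}^{n-1}\delta_i=3,\qquad \prod_{i=1}^{n-1}\frac{i+2+\delta_i}{i+2}=2 .
\]
For the three partitions $(3)$, $(1,2)$, $(1,1,1)$ of $3$, the product is respectively
\[
\frac{n+4}{n+1},\qquad\frac{n+3}{n},\qquad\frac{n+2}{n-1}.
\]
So $n=2,3,4$, with positive resonances $\{6\}$, $\{4,6\}$, $\{4,5,6\}$. These are the resonances of the model \eqref{model}.
\end{proof}

\section{Solving the resonance equation for Bureau number $1$}

\begin{lemma}\label{one}
If $p=1$, then either $Q(w,w)$ is proportional to $(w^2)^{(n-1)}$, or $3\le n\le5$ and $Q(w,w)$ is proportional to $(w'^2)^{(n-3)}$.
\end{lemma}

\begin{proof}
If $r_1\ge2$, then $r_i\ge i+1$ for $i\ge1$. The product \eqref{prod} equals $n!$, so $r_i=i+1$. These are the resonances of the model \eqref{model}.

If $r_1=1$, then $h=0$ by \eqref{R}. So $Q(w,w)=\tilde Q(w',w')$ for a nonzero form $\tilde Q$, and $n\ge3$. The function $Y=y'$ has a double pole and solves $Y^{(n-1)}=\tilde Q(Y,Y)$. Since $(t^{r-1})'=(r-1)t^{r-2}$, its resonance polynomial is $R(r)/(r-1)$. Now apply Lemma \ref{two} in order $n-1$.
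\end{proof}

\section{The classification}\label{sec6}

By Theorem \ref{res}, the resonances are constant on $V$ and $\zeta(V)$ is open. So one of the proportionalities in Lemmas \ref{two} and \ref{one} holds for an open set of values of $z$, and hence throughout $U$. This proves the main theorem.

\begin{theorem}\label{class}
An equation \eqref{main} with the strong Painlev\'e property belongs to one of the seven classes
\begin{align}
w^{(n)}&=A(z)\,(w^2)^{(n-2)}+\cdots, && n=2,3,4,\label{I}\\
w^{(n)}&=A(z)\,(w'^2)^{(n-3)}+\cdots, && n=3,4,5,\label{II}\\
w^{(n)}&=A(z)\,(w^2)^{(n-1)}+\cdots, && n\ge2\ \text{arbitrary}.\label{III}
\end{align}
Here $A\not\equiv0$ is analytic in $U$. The dots stand for terms of degree at most one and for quadratic terms with fewer derivatives in total than the displayed one.
\end{theorem}

\begin{corollary}
For $n\ge6$ only the class \eqref{III} occurs.
\end{corollary}

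\section{Necessary and sufficient conditions}\label{suff}

The substitutions below divide by $A$, as do those of \cite{S14}. As usual, we count the zeros of $A$ among the fixed singular points and remove them from $U$.

Criteria for the five classes of order at most four are known. Equation \eqref{I} is treated in \cite{Ince}, Chapter XIV, for $n=2$. It is Chazy's class XIII for $n=3$ \cite{Chazy,Cos3} and Cosgrove's class F-I for $n=4$ \cite{CosP2}. Equation \eqref{II} is Chazy's class I for $n=3$ \cite{Chazy,Cos3} and Cosgrove's class F-VII for $n=4$ \cite{CosP1}. The other two classes are settled by Theorem \ref{res}(c).

Consider \eqref{II} with $n=5$. Rescaling $w$ by a function of $z$, we may take $A=-6$. Define $u$ by
\begin{equation}\label{chazy}
w'''=-6w'^2+K_1w''+K_2ww'+K_3w^2+K_4w'+K_5w+u .
\end{equation}
For suitable analytic functions $K_i,L_i,h_i$ of $z$, the equation becomes
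\begin{equation}\label{u}
u''-L_1u'-L_2u-L_3=h_1ww'+h_2w^2+h_3w'+h_4w .
\end{equation}
Indeed, matching the coefficients of $ww'''$, $w'w''$, $w^{(4)}$, $ww''$, $w'^2$, $w'''$, $w''$, $1$ determines $K_2$, $L_1$, $K_1$, $K_3$, $L_2$, $K_4$, $K_5$, $L_3$ in turn. Each new unknown enters with a nonzero constant factor. Only the four monomials on the right of \eqref{u} remain. (The term $h_2w^2$ is omitted in \cite{S14}.)

\begin{lemma}\label{five}
This equation has the strong Painlev\'e property if and only if $h_1,\dots,h_4$ vanish identically and \eqref{chazy} has that property for every solution $u(z)$ of $u''=L_1u'+L_2u+L_3$.
\end{lemma}

\begin{proof}
When the $h_i$ vanish, the solutions of the fifth-order equation are exactly those of these third-order equations. So we need only show that the property forces $h_i\equiv0$.

The positive resonances are $1,4,5,6$, and $q_0=1$. Thus $w=t^{-1}+q_1+\cdots$, where $\zeta$ and $q_1$ vary independently by Theorem \ref{res}(c). Let $\phi$ solve the adjoint equation $\phi''+(L_1\phi)'-L_2\phi=0$. Then
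\[
\phi\,(u''-L_1u'-L_2u)=(\phi u'-\phi'u-L_1\phi u)'
\]
has no residue at $\zeta$. Multiply \eqref{u} by $\phi$, take residues and integrate by parts. With $\alpha=h_2\phi-\frac12(h_1\phi)'$ and $\beta=h_4\phi-(h_3\phi)'$ we get
\[
0=\operatorname{res}_{\zeta}(\alpha w^2+\beta w)=2q_1\alpha(\zeta)+\alpha'(\zeta)+\beta(\zeta).
\]
Hence $\alpha\equiv0$, and then $\beta\equiv0$. The values of $\phi$ and $\phi'$ at a point are arbitrary, so all the $h_i$ vanish.
\end{proof}

Equation \eqref{chazy} is in Chazy's class I, so the sixth class is integrated in known functions. By \cite{Chazy,Cos3}, \eqref{chazy} has the property exactly when a change $w=\psi'(z)\tilde w(\psi(z))+\chi(z)$ brings it to a form with
\[
K_1=K_2=0,\quad K_3=K_4,\quad K_4''=K_4^2,\quad K_5''=K_4K_5,\quad u''=\tfrac13K_4u+\tfrac16K_5^2 .
\]
This change can be chosen independently of $u$, and the last condition then specifies $L_1,L_2,L_3$. (Its last term is printed as $(K_5/6)^2$ in \cite{S14}; compatibility at the resonance $6$ gives $K_5^2/6$.)

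\begin{theorem}\label{lin}
Equation \eqref{III} has the strong Painlev\'e property if and only if, for some analytic $B(z)$, the substitution
\begin{equation}\label{ric}
u=w'-A(z)w^2-B(z)w
\end{equation}
turns it into a linear equation of order $n-1$ for $u$.
\end{theorem}

\begin{proof}
If $u$ solves a linear equation, it has no movable singularities. Then $w$ solves a Riccati equation, whose movable singularities are poles.

Conversely, assume the property. The positive resonances are $2,\dots,n$, and $q_0=-1/A(\zeta)$. Since $R(1)\ne0$, the coefficient of $t^{-n}$ in \eqref{III} gives $q_1=\kappa(\zeta)$ with $\kappa$ analytic in $U$. Put $B=A'/A-2A\kappa$. The coefficients of $t^{-2}$ and $t^{-1}$ in \eqref{ric} then vanish, so $u$ is holomorphic at $\zeta$. For $j\ge0$, the coefficient of $t^j$ in $u$ is $(j+3)q_{j+2}$ plus a function of $\zeta,q_2,\dots,q_{j+1}$. By Theorem \ref{res}(c), the points
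\begin{equation}\label{jets}
\bigl(\zeta,u(\zeta),\dots,u^{(n-2)}(\zeta)\bigr),\qquad\lambda\in V,
\end{equation}
fill an open subset of $\mathbb C^n$.

Eliminate the derivatives of $w$ from \eqref{III} by means of \eqref{ric}. This gives
\[
u^{(n-1)}=G(z,w,u,\dots,u^{(n-2)}),
\]
with $G$ polynomial in all arguments except $z$. As $z\to\zeta$, the function $w$ tends to infinity while $u$ and its derivatives stay finite. If $G$ had positive degree in $w$, its leading coefficient would vanish at all the points \eqref{jets}, and hence identically. So $G$ does not involve $w$.

Finally, let $G$ have degree $d$ in $u,\dots,u^{(n-2)}$. Substituting \eqref{ric} into $G$ gives a polynomial of degree $2d$ in $w$ and its derivatives, because $-Aw^2$ can be any function without zeros near a given point. But after this substitution $u^{(n-1)}-G$ is the difference of the two sides of \eqref{III}, which is quadratic, as is $u^{(n-1)}$. Hence $d\le1$.
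\end{proof}

\section*{Conclusions}

The classification of \cite{S14} follows from the variational equation. Its coefficients are linear in $w$, and they are also polynomials in logarithmic derivatives of Wronskians. Comparing the two descriptions shows that poles exist and that a generic pole has order equal to the Bureau number. The product of the resonances, together with one sum of squares, leaves seven classes. The freedom of the resonant Laurent coefficients then reduces the fifth-order class to Chazy's class I and linearizes the class of unbounded order.

\end{document}
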